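\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\AG}{A_{\mathrm{AG}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\title[An elementary disproof of the Bloch constant conjecture]
{An elementary proof that the Bloch constant\\ lies below the Ahlfors--Grunsky value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Zhang's theorem that the Ahlfors--Grunsky
function is not extremal, even locally, for the Bloch constant. The
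competing functions are written down with Fourier series, and their
univalent disks are bounded by Rouch\'e's theorem. The same functions
lower the Ahlfors--Grunsky bound by more than $3\times10^{-9}$, with no
numerical integration.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Write $D(w,r)$ for the open disk with center $w$ and radius $r$, and put
$\D=D(0,1)$. If $f$ is a nonconstant holomorphic function on a domain
$\Omega$, its \emph{Bloch radius} $b(f)$ is the supremum of the radii of
the disks $D(w,r)$ that carry an \emph{inverse branch} of $f$, that is, a
holomorphic map $\psi:D(w,r)\to\Omega$ with $f\circ\psi=\id$. Call a
holomorphic function on $\D$ \emph{normalized} if $f(0)=0$ and $f'(0)=1$.
The Bloch constant
\[
\B=\inf\{b(f):f\text{ normalized}\}
\]
is positive by a theorem of Bloch~\cite{Bloch}.

An \emph{Ahlfors--Grunsky function} is a normalized function obtained by
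Schwarz reflection from a vertex-preserving conformal map of a regular
hyperbolic triangle, with center $0$ and angles $\pi/6$, onto a Euclidean
equilateral triangle. Ahlfors and Grunsky~\cite{AG} found that its Bloch
radius is
\[
\AG=\frac{\Gamma(1/3)\Gamma(11/12)}{\sqrt{1+\sqrt3}\,\Gamma(1/4)}
=0.4718616534\ldots,
\]
and conjectured that $\B=\AG$.

From below, Ahlfors~\cite{Ahlfors} obtained $\B\geq\sqrt3/4$. Later
improvements include those of Heins~\cite{Heins}, Bonk~\cite{Bonk} and
Chen--Gauthier~\cite{CG}, and Wikstr\"om~\cite{Wikstrom} has reached
$\B\geq\sqrt3/4+0.0153$. Variations of the Ahlfors--Grunsky function were
examined by Yamada~\cite{Yamada}, Yanagihara~\cite{Yanagihara} and
Baernstein--Vinson~\cite{BV}, whose local minimality results for
restricted classes of variations supported the conjecture. It was
disproved by Zhang~\cite{Zhang}, whose main theorem is the following.

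\begin{thm}\label{thm:main}
For some Ahlfors--Grunsky function $g$ and some $\delta,c>0$, there are
normalized holomorphic functions $f_s$ on $\D$, $0<s<\delta$, with
\[
b(g)=\AG,\qquad b(f_s)\leq\AG(1-cs),\qquad
f_s\to g\ \text{ locally uniformly as }s\downarrow0.
\]
\end{thm}

\begin{cor}
We have $\B<\AG$.
\end{cor}

Zhang starts from a translation surface of genus two, solves a Beltrami
equation on its universal cover, and differentiates the solution in a
Sobolev space by means of the Ahlfors--Bers theorem. In this paper we
prove Theorem~\ref{thm:main} using only the classical construction
of~\cite{AG}, Fourier series, Taylor's formula and Rouch\'e's theorem.

With a second deformation and integrals enclosed by interval arithmetic,
Zhang also showed that $\B<\AG-1.3\times10^{-9}$
\cite[Theorem~1.3]{Zhang}. Our functions are explicit, so keeping track of
the constants in the proof of Theorem~\ref{thm:main} is enough to improve
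this a little.

\begin{thm}\label{thm:main2}
We have $\B<\AG-3\times10^{-9}$.
\end{thm}

\medskip
\noindent\textbf{Sketch of the proof.}
We transplant the Ahlfors--Grunsky function to a function $F$ on the strip
$|\Ima z|<\pi/2$, so that one row of triangles runs along $\R$ and $F'$ is
periodic. Splitting a Fourier series gives $1/F'=V_+-V_-$, where $V_\pm$
is holomorphic on the upper or lower half of the strip and real on its
outer edge. The functions
\[
F(z+tV_+(z))-t/2\qquad\text{and}\qquad F(z+tV_-(z))+t/2
\]
then differ by $O(t^2)$ near $\R$. Splitting this difference in turn, we
correct them by $O(t^2)$ so that they form one holomorphic function $F_t$.
Up to an error $O(t^2)$, a disk carrying an inverse branch of $F_t$ must
avoid a triangular lattice, one half of which may have slid by $|t|$ along
the other. Hence $b(F_t)\leq1/\sqrt3+O(t^2)$. At the center of a suitable
triangle, however, the normalizing derivative changes to first order
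in $t$.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} introduces $F$, and Section~\ref{sec:shear}
constructs $F_t$. Sections~\ref{sec:variation} and~\ref{sec:radius}
estimate its derivative and its Bloch radius, and Theorem~\ref{thm:main}
follows in Section~\ref{sec:descent}. Section~\ref{sec:explicit} is needed
only for Theorem~\ref{thm:main2}.

\medskip
\noindent\textbf{Acknowledgment of sources.}
The underlying strategy is Zhang's: shear one row of triangles, note that
circumradii change only to second order, and locate a center with nonzero
first variation by an expansion at the boundary.
Proposition~\ref{prop:center} and Lemma~\ref{lem:cover} are adapted
from~\cite{Zhang}, although no result of that paper is assumed. What is
new is the explicit construction of $F_t$, which replaces the
quasiconformal theory, the use of Rouch\'e's theorem in
Section~\ref{sec:radius}, and the estimates of Section~\ref{sec:explicit}.
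Splitting a Laurent series to obtain a variation is a classical device,
familiar from Goluzin's method \cite[Chapter~III]{Goluzin}. The correction
step is the usual solution of an additive Cousin problem.

\section{Classical facts and notation}
\label{sec:prelim}

Our model of the hyperbolic plane is the strip
\[
\Sigma=\{z=x+iy:|y|<\pi/2\}
\]
with the metric $|dz|/\cos y$, in which $\R$ is a geodesic. We put
$\Sigma_\pm=\{z\in\Sigma:\pm y\geq0\}$. For $p\in\Sigma$, the conformal
map
\[
\varphi_p:\D\to\Sigma,\qquad
\varphi_p(\zeta)=\log\frac{e^p+e^{\bar p}\zeta}{1-\zeta},
\]
satisfies $\varphi_p(0)=p$ and $|\varphi_p'(0)|=2\cos\Ima p$. If $f$ is
holomorphic on $\Sigma$ and $f'(p)\ne0$, set
\[
N_pf=\frac{f\circ\varphi_p-f(p)}{(f\circ\varphi_p)'(0)},
\qquad f^\sharp(p)=2|f'(p)|\cos\Ima p.
\]
Then $N_pf$ is normalized, and
\begin{equation}\label{eq:normalize}
b(N_pf)=b(f)/f^\sharp(p).
\end{equation}

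Place a closed regular hyperbolic triangle $T$ with angles $\pi/6$ in
$\Sigma$ so that two of its sides have real midpoints $\pm\ell/4$, where
$\ell>0$, and meet at a vertex $v$ above $\R$. Put $h=\sqrt3/4$, and let
$\Delta$ be the unit equilateral triangle with vertices $ih$ and
$\pm\frac12-ih$. Repeated reflections in the sides of $T$ and $\Delta$
tile $\Sigma$ and $\C$. We call the tiles of $\Sigma$ \emph{faces}. Let
$L$ be the set of vertices of the tiling of $\C$; it lies on the lines
$\Ima w=\pm h,\pm3h,\dots$.

\begin{lem}[Ahlfors--Grunsky \cite{AG}]\label{lem:AG}
The conformal map $T\to\Delta$ that preserves vertices and sends $v$ to
$ih$ extends by reflection to a holomorphic function $F$ on $\Sigma$. It
maps each face homeomorphically onto a tile of $\C$, vertices to vertices,
and doubles the angles there. Thus
\begin{equation}\label{eq:ramified}
F(z)\in L\iff z\text{ is a vertex}\iff F'(z)=0.
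\end{equation}
If $p$ is the center of a face, then $N_pF$ is an Ahlfors--Grunsky
function, and
\begin{equation}\label{eq:center}
b(N_pF)=\AG,\qquad F^\sharp(p)=\frac1{\sqrt3\,\AG}.
\end{equation}
\end{lem}

\begin{lem}\label{lem:symmetry}
We have $\max_\R|\Ima F|<h$, and
\begin{equation}\label{eq:symmetry}
F(-\bar z)=-\overline{F(z)},\qquad
F(\pm\tfrac\ell2-z)=\pm\tfrac12-F(z),\qquad
F(z+\ell)=F(z)+1.
\end{equation}
\end{lem}

\begin{proof}
The map $F$ intertwines the reflections in corresponding sides of $T$ and
$\Delta$. It does the same for corresponding medians, because a conformal
map $T\to\Delta$ is determined by its values at the vertices. The median
through $v$ gives the first identity. The half-turn about the midpoint of
a side is the product of the reflections in that side and in its median.
This gives the second identity, whose two cases together give the third.

The geodesic segment $[-\ell/4,\ell/4]$ lies in $T$ and misses both $v$
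and the opposite side, so $|\Ima F|<h$ on it. By \eqref{eq:symmetry},
$|\Ima F|$ takes no further values on $\R$.
\end{proof}

Put $k=2\pi/\ell$. For an $\ell$-periodic function
$f=\sum_{n\in\Z}c_ne^{inkz}$ that is holomorphic near $\R$, we write
$\|f\|=\sum|c_n|$.

\section{A row of triangles and its shear}
\label{sec:shear}

By \eqref{eq:ramified} and Lemma~\ref{lem:symmetry}, $F'$ is
$\ell$-periodic and has no real zeros. Fix $0<\eta<\pi/4$ such that
$F'\neq0$ for $|y|\leq2\eta$. The Fourier coefficients $a_n$ of $1/F'$ are
then $O(e^{-2|n|k\eta})$. Since $F'(-x)=\overline{F'(x)}$ and
$F'(\ell/2-z)=F'(z)$, they are real and satisfy $a_{-n}=(-1)^na_n$. Hence
\begin{equation}\label{eq:fourier}
\frac1{F'(z)}=a_0+2\sum_{n\geq2\text{ even}}a_n\cos nkz
+2i\sum_{n\geq1\text{ odd}}a_n\sin nkz,\qquad |y|<2\eta.
\end{equation}
Define
\begin{equation}\label{eq:V}
V(z)=\frac{a_0}2+\sum_{n\geq1}\beta_n\cos nk\Bigl(z-\frac{i\pi}2\Bigr),
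\qquad
\beta_n=\begin{cases}
a_n/\cosh(nk\pi/2),&n\text{ even},\\
a_n/\sinh(nk\pi/2),&n\text{ odd},
\end{cases}
\end{equation}
and put $V_+(z)=V(z)$ and $V_-(z)=-V(\ell/2-z)$.

\begin{lem}\label{lem:V}
The function $V_\pm$ is holomorphic and $\ell$-periodic for
$|y\mp\pi/2|<\pi/2+2\eta$, and is real on the line $y=\pm\pi/2$. The
$\beta_n$ are not all zero, and
\begin{equation}\label{eq:split}
F'\cdot(V_+-V_-)=1\qquad\text{for }|y|<2\eta.
\end{equation}
\end{lem}

\begin{proof}
The first sentence holds because $a_0$ and the $\beta_n$ are real and
$\beta_n=O(e^{-nk(\pi/2+2\eta)})$. Some $\beta_n$ is nonzero because $F'$
is not constant. Finally,
\[
\cos nk(z-i\pi/2)=\cosh(nk\pi/2)\cos nkz+i\sinh(nk\pi/2)\sin nkz,
\]
and the substitution $z\mapsto\ell/2-z$ multiplies $\cos nkz$ by $(-1)^n$
and $\sin nkz$ by $-(-1)^n$. So $V(z)+V(\ell/2-z)$ is the series
\eqref{eq:fourier}.
\end{proof}

Let $t$ be real and so small that
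\begin{equation}\label{eq:small1}
|t|\sup_{\Sigma_+}|V'|<1.
\end{equation}
As $V_\pm$ is real for $y=\pm\pi/2$, we get
$|t\Ima V_\pm(z)|<\pi/2-|y|$ on $\Sigma_\pm$. Thus $z+tV_\pm(z)\in\Sigma$
for $z\in\Sigma_\pm$, and
\[
G_\pm(z)=F\bigl(z+tV_\pm(z)\bigr)\mp\frac t2
\]
is holomorphic near $\Sigma_\pm$. The difference $G_+-G_-$ is
$\ell$-periodic and holomorphic near $\R$. Put
\[
\varepsilon(t)=\|G_+-G_-\|.
\]

\begin{prop}\label{prop:shear}
For every $t$ satisfying \eqref{eq:small1} there is a holomorphic function
$F_t$ on $\Sigma$ with
\begin{equation}\label{eq:close}
|F_t-G_\pm|\leq\varepsilon(t)\qquad\text{on }\Sigma_\pm.
\end{equation}
As $t\to0$, we have $\varepsilon(t)=O(t^2)$, and $F_t\to F$ uniformly on
$\R$ and on compact subsets of $\Sigma$.
\end{prop}

\begin{proof}
Write $G_+-G_-=\sum e_ne^{inkz}$ near $\R$, and define
\begin{equation}\label{eq:Ft}
F_t=G_+-\sum_{n\geq0}e_ne^{inkz}\ \text{ on }\Sigma_+,\qquad
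F_t=G_-+\sum_{n<0}e_ne^{inkz}\ \text{ on }\Sigma_-.
\end{equation}
The two expressions are holomorphic near $\Sigma_+$ and $\Sigma_-$
respectively, and they agree near $\R$. So $F_t$ is holomorphic on
$\Sigma$. Each exponential in \eqref{eq:Ft} has modulus at most $1$ where
it is used, which gives \eqref{eq:close}.

By periodicity, $V_\pm$ is bounded for $|y|\leq\eta$ and $F''$ is bounded
for $|y|\leq2\eta$. Taylor's formula and \eqref{eq:split} therefore give
\[
G_+-G_-=tF'\cdot(V_+-V_-)-t+O(t^2)=O(t^2)
\]
uniformly for $|y|\leq\eta$. Hence $|e_n|\leq Ct^2e^{-|n|k\eta}$ for small
$t$, and $\varepsilon(t)=O(t^2)$. The convergence follows from
\eqref{eq:close}, since $V_\pm$ is bounded on $\Sigma_\pm$ and $F'$ is
periodic.
\end{proof}

\section{The first variation}
\label{sec:variation}

For $z=x+i(\pi/2-\theta)$ with $0<\theta<\pi/2$, set
\begin{equation}\label{eq:q}
q(z)=\Rea V'(z)+\cot\theta\,\Ima V(z).
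\end{equation}

\begin{lem}\label{lem:variation}
Let $p=x+i(\pi/2-\theta)$ be a face center above $\R$. For small $t$, let
$p_t=p+O(t)$ be the solution of $p_t+tV(p_t)=p$ given by the implicit
function theorem. Then
\[
F_t^\sharp(p_t)=F^\sharp(p)\bigl(1+tq(p)+O(t^2)\bigr).
\]
\end{lem}

\begin{proof}
Put $E_t=G_+-F_t$. Since $G_+'(p_t)=F'(p)(1+tV'(p_t))$, we have
\begin{equation}\label{eq:ratio}
\frac{F_t^\sharp(p_t)}{F^\sharp(p)}
=\frac{\sin\bigl(\theta+t\Ima V(p_t)\bigr)}{\sin\theta}\,
\left|1+tV'(p_t)-\frac{E_t'(p_t)}{F'(p)}\right|.
\end{equation}
By \eqref{eq:close} and Cauchy's estimate, $E_t'(p_t)=O(t^2)$. The two
factors are thus $1+t\cot\theta\,\Ima V(p)+O(t^2)$ and
$1+t\Rea V'(p)+O(t^2)$.
\end{proof}

\begin{prop}\label{prop:center}
There is a face center $p$ above $\R$ with $q(p)\ne0$.
\end{prop}

\begin{proof}
Let $\xi=x+i\pi/2$ and $z=\xi-i\theta$. The function $V$ and all its
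derivatives are real at $\xi$. Hence, uniformly in $x$ as
$\theta\downarrow0$,
\[
\Rea V'(z)=V'(\xi)-\frac{\theta^2}2V'''(\xi)+O(\theta^4),\qquad
\Ima V(z)=-\theta V'(\xi)+\frac{\theta^3}6V'''(\xi)+O(\theta^5).
\]
With $\cot\theta=1/\theta-\theta/3+O(\theta^3)$, this gives
$q(z)=\frac13\theta^2\phi(x)+O(\theta^4)$, where
\[
\phi(x)=V'(\xi)-V'''(\xi)=-\sum_{n\geq1}nk(1+n^2k^2)\beta_n\sin nkx.
\]
Some $\beta_n$ is nonzero, so $\phi(x_0)\ne0$ for some $x_0$. Then
$q\ne0$ at all points of $\Sigma$ close enough to $x_0+i\pi/2$. These
points include face centers: the faces have a fixed hyperbolic diameter,
so a face containing $x_0+i(\pi/2-\theta)$ has Euclidean diameter
$O(\theta)$.
\end{proof}

\section{A bound for the univalent disks}
\label{sec:radius}

Put $R(t)=\sqrt{(1+t^2+t^4)/3}$.

\begin{lem}\label{lem:cover}
Let $\sigma,\tau\in\{\pm1\}$. Translate the points of $L$ above $\R$ by
$-\sigma t/2$ and those below $\R$ by $-\tau t/2$. Then every $w\in\C$ is
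within distance $R(t)$ of a translated point.
\end{lem}

\begin{proof}
Translate the tiles in the half-planes $\Ima w\geq h$ and $\Ima w\leq-h$
along with their vertices, and shear the row between them to fit. The
result is a tiling of $\C$. Each tile is either a unit equilateral
triangle, or has base $1$, height $\sqrt3/2$ and other sides
$\sqrt{1\pm t+t^2}$. Its circumradius $R$ is the product of these two
sides divided by twice the height, so $R\leq R(t)$.

Write $w=\sum m_jv_j$ as a convex combination of the vertices of a tile,
and let $O$ be the circumcenter of that tile. Then
$\sum m_j|w-v_j|^2=R^2-|w-O|^2$, so $|w-v_j|\leq R$ for some $j$.
\end{proof}

\begin{prop}\label{prop:radius}
Suppose that $t$ satisfies \eqref{eq:small1} and
\begin{equation}\label{eq:small2}
\sup_\R|\Ima F_t|+\varepsilon(t)<h.
\end{equation}
Then $b(F_t)\leq R(t)+\varepsilon(t)$.
\end{prop}

\begin{proof}
Suppose that $\psi:D(w,r)\to\Sigma$ is an inverse branch of $F_t$ with
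$r>R(t)+\varepsilon(t)$. Put $h'=\sup_\R|\Ima F_t|$, and choose
$\varepsilon'>\varepsilon(t)$ with $R(t)+\varepsilon'<r$ and
$h'+\varepsilon'<h$. The two caps
\[
D^\pm=\{\zeta\in D(w,r):\pm\Ima\zeta>h'\}
\]
are convex, possibly empty. On them $\psi$ takes no real value, because
$F_t\circ\psi=\id$. Hence there are signs $\sigma,\tau$ with
$\psi(D^+)\subset\Sigma_\sigma$ and $\psi(D^-)\subset\Sigma_\tau$.

For these signs, Lemma~\ref{lem:cover} gives a translated point $\omega$
with $|\omega-w|\leq R(t)$. Say $\omega=\lambda-\sigma t/2$ with
$\lambda\in L$ above $\R$; in the other case use $D^-$ and $\tau$ instead.
The closed disk $|\zeta-\omega|\leq\varepsilon'$ lies in $D^+$, where
$\chi=\psi+tV_\sigma\circ\psi$ is holomorphic with values in $\Sigma$. On
this disk, \eqref{eq:close} gives
\[
\bigl|\bigl(F(\chi(\zeta))-\lambda\bigr)-(\zeta-\omega)\bigr|
=\bigl|G_\sigma(\psi(\zeta))-F_t(\psi(\zeta))\bigr|<\varepsilon'.
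\]
By Rouch\'e's theorem, $F\circ\chi-\lambda$ has exactly one zero in
$D(\omega,\varepsilon')$, counted with multiplicity. But by
\eqref{eq:ramified} and the chain rule, all its zeros are multiple. This
is a contradiction.
\end{proof}

\section{Proof of the qualitative bound}
\label{sec:descent}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p$ from Proposition~\ref{prop:center} and put $g=N_pF$. By
Lemma~\ref{lem:AG}, $g$ is an Ahlfors--Grunsky function and $b(g)=\AG$.
Condition \eqref{eq:small2} holds for small $t$ by
Lemma~\ref{lem:symmetry} and Proposition~\ref{prop:shear}. So
Proposition~\ref{prop:radius} gives $\sqrt3\,b(F_t)\leq1+O(t^2)$. By
\eqref{eq:normalize}, \eqref{eq:center} and Lemma~\ref{lem:variation},
\begin{equation}\label{eq:final}
\frac{b(N_{p_t}F_t)}{\AG}
=\frac{\sqrt3\,b(F_t)}{F_t^\sharp(p_t)/F^\sharp(p)}
\leq1-tq(p)+O(t^2).
\end{equation}
Let $f_s=N_{p_t}F_t$ with $t=s\sgn q(p)$, and let $c=|q(p)|/2$. Then
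$b(f_s)\leq\AG(1-cs)$ for all small $s>0$. As $s\downarrow0$, we have
$F_t\to F$ and $\varphi_{p_t}\to\varphi_p$ locally uniformly, and
therefore $f_s\to g$ locally uniformly.
\end{proof}

\section{The explicit bound}
\label{sec:explicit}

We now estimate the terms of \eqref{eq:final} for one particular center.
All the decimals below come from elementary functions and can be checked
on a pocket calculator.

\subsection{The Fourier coefficients}

Let $\rho$, $\rho'$ and $2m$ be the circumradius, inradius and side length
of $T$, and let $d$ be the distance from $v$ to $0$. Consider the right
triangle formed by the center, a vertex and an adjacent midpoint of $T$,
and the right triangle with vertices $v,0,\ell/4$. They give
\begin{gather*}
\cosh\rho=\cot\frac\pi3\cot\frac\pi{12},\qquad
\cosh\rho'=\frac{\cos(\pi/12)}{\sin(\pi/3)},\qquad
\cosh m=\frac{\cos(\pi/3)}{\sin(\pi/12)},\\
\sinh\frac\ell4=\sinh m\,\sin\frac\pi{12},\qquad
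\cosh d=\frac{\cosh m}{\cosh(\ell/4)}.
\end{gather*}
Thus $\rho=1.40199\ldots$, $\rho'=0.47582\ldots$, $d=1.17681\ldots$,
$\ell=1.66288\ldots$ and $k=3.77848\ldots$. The hyperbolic distance from
$x+iy$ to $\R$ is $\operatorname{arsinh}\tan|y|$. So the center of $T$ is
$-iy_0$, and the midpoint of its base (the side opposite $v$) is $-iy_1$,
where
\[
y_0=\arctan\sinh(\rho-d)=0.22329\ldots,\qquad
y_1=\arctan\sinh(\rho+\rho'-d)=0.64976\ldots.
\]
By \eqref{eq:symmetry}, throughout $\Sigma$ we have
\begin{equation}\label{eq:gamma}
F(z)=\frac z\ell+i\sum_{n\ne0}\gamma_ne^{inkz},\qquad
\gamma_n\in\R,\quad\gamma_{-n}=-(-1)^n\gamma_n.
\end{equation}
We shall use that $\|\cdot\|$ is submultiplicative and dominates the
supremum on $\R$.

\begin{lem}\label{lem:coefficients}
We have $|\gamma_n|<0.085\cdot11.6^{-|n|}$ and $\|1/F'-\ell\|<0.155$.
Moreover, $|a_1|>0.02>|a_n|$ for all $n\geq2$.
\end{lem}

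\begin{proof}
Put $\kappa_n(y)=e^{nky}-(-1)^ne^{-nky}$, so that
\begin{equation}\label{eq:ImF}
\Ima F(x-iy)=-\frac y\ell+\sum_{n\geq1}\gamma_n\kappa_n(y)\cos nkx.
\end{equation}

\emph{The upper bound for $\gamma_n$.}
The images of $T$ under the group generated by the half-turns about
$\pm\ell/4$ form a row of faces on which $|\Ima F|\leq h$. This row is
bounded by the images of the base of $T$. They lie in $|y|\geq y_1$,
because the imaginary axis is the common perpendicular of $\R$ and the
base. So the row contains the band $|y|\leq y_1$, and
$h+\Ima F(x-iy_1)\geq0$. The cosine coefficients of a nonnegative function
are at most twice its mean in modulus. Hence
\[
|\gamma_n|\kappa_n(y_1)\leq2(h-y_1/\ell)<0.085.
\]
Since $e^{ky_1}=11.64\ldots$, we have $\kappa_n(y_1)>11.6^n$ for $n\geq1$.

\emph{The size of $\gamma_1$.}
The center $-iy_0$ of $T$ is mapped to the center $-ih/3$ of $\Delta$.
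Also $0<\kappa_n(y_0)<2.34^n$ for $n\geq2$. So \eqref{eq:ImF} gives
\[
\Bigl|\gamma_1\kappa_1(y_0)+\frac h3-\frac{y_0}\ell\Bigr|
<0.085\sum_{n\geq2}\Bigl(\frac{2.34}{11.6}\Bigr)^n<0.00434.
\]
Here $\kappa_1(y_0)=2.755\ldots$ and $h/3-y_0/\ell=0.01005\ldots$.
Therefore $0.013<-2\pi\gamma_1<0.033$.

\emph{Passing to $1/F'$.}
The function $u=\ell F'-1$ has Fourier coefficients $u_n=-2\pi n\gamma_n$.
Thus $|u_{-n}|=|u_n|$, and
\[
0.013<u_1<0.033,\qquad \max_{n\geq2}|u_n|<0.008,\qquad
\sum_{n\geq2}|u_n|<0.0092,\qquad \|u\|<0.085.
\]
It follows that $\|1/F'-\ell\|\leq\ell\|u\|/(1-\|u\|)<0.155$. Next,
$1/(\ell F')=1-u+u^2/(1+u)$. Bounding the coefficients of the last term by
its mean modulus, and using Parseval's identity, we get
\[
\Bigl|\frac{a_n}\ell+u_n\Bigr|\leq\frac2{0.915}\sum_{j\geq1}u_j^2
<2.2u_1^2+0.0002,\qquad n\geq1.
\]
Hence $|a_1|>0.0124\,\ell>0.02$, and $|a_n|<0.011\,\ell<0.02$ for
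$n\geq2$.
\end{proof}

\subsection{The first-order term}

Rotation about $v$ through $\pi/6$ preserves the tiling. So rotating the
center of $T$ about $v$ through a right angle gives a face center
$p=x+i(\pi/2-\theta)$, and we choose the direction so that $x>0$. The
geodesic quadrilateral $0,v,p,x$ has right angles at $0$, $v$ and $x$.
The formulas for such a quadrilateral give $\cot\theta=\sinh d\cosh\rho$
and $\tanh x=\tanh\rho/\cosh d$. Thus
\[
\theta=0.3062\ldots,\qquad x=0.5475\ldots.
\]

\begin{lem}\label{lem:q}
For this center, $|q(p)|>1.8\times10^{-4}$.
\end{lem}

\begin{proof}
Inserting \eqref{eq:V} into \eqref{eq:q} gives
\[
q(p)=-\sum_{n\geq1}\beta_nQ_n\sin nkx,\qquad
Q_n=nk\cosh nk\theta-\cot\theta\sinh nk\theta.
\]
We have $\sin kx>0.878$, $Q_1>2.069$ and $\sinh(k\pi/2)<189.1$. So the
first term has modulus greater than $0.0096|a_1|$. For $n\geq2$, using
$\cot\theta<1/\theta$ and $e^{k(\pi/2-\theta)}>118$, we find
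\[
0\leq\frac{Q_n}{\sinh(nk\pi/2)}
\leq\frac{nk\cosh nk\theta}{\sinh(nk\pi/2)}<\frac{4n}{118^n},
\qquad \sum_{n\geq2}\frac{4n}{118^n}<0.0006.
\]
Since $|\beta_n|\leq|a_n|/\sinh(nk\pi/2)$, Lemma~\ref{lem:coefficients}
gives $|q(p)|>0.02\,(0.0096-0.0006)$.
\end{proof}

\subsection{The second-order terms}

\begin{prop}\label{prop:remainder}
For $|t|\leq10^{-3}$, conditions \eqref{eq:small1} and \eqref{eq:small2}
hold, the equation $p_t+tV(p_t)=p$ has a solution with
$|p_t-p|\leq|t|$, and
\[
\sqrt3\,b(F_t)\leq1+1.1t^2,\qquad
F_t^\sharp(p_t)/F^\sharp(p)\geq1+tq(p)-0.12t^2.
\]
\end{prop}

\begin{proof}
\emph{The Bloch radius.}
By Lemma~\ref{lem:coefficients}, $\|1/F'\|<1.82$ and
\[
S:=\sum_{n\ne0}n^2k^2|\gamma_n|e^{|n|k/1000}
<0.17k^2\sum_{n\geq1}\frac{n^2}{11.5^n}<\frac13.
\]
In particular $\|F''\|<1/3$, so
$\|(1/F')'\|\leq\|F''\|\,\|1/F'\|^2<1.2$. Estimating \eqref{eq:V} term by
term, we obtain
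\[
\max\Bigl\{\|V_\pm\|,\ \sup_{\Sigma_+}|V|\Bigr\}
\leq\frac{\coth(k\pi/2)}2\,\|1/F'\|<1,\qquad
\sup_{\Sigma_+}|V'|\leq\frac{\coth(k\pi/2)}2\,\|(1/F')'\|<1.
\]
So \eqref{eq:small1} holds. By \eqref{eq:gamma},
\[
F(z+w)-F(z)-wF'(z)=i\sum_{n\ne0}\gamma_ne^{inkz}
\bigl(e^{inkw}-1-inkw\bigr).
\]
For $w=tV_\pm(z)$ the right side has norm at most $St^2/2$. With
\eqref{eq:split}, this gives $\varepsilon(t)\leq t^2/3$. Also
$|\Ima F|\leq|y|/\ell+S/k^2<0.03$ for $|y|\leq10^{-3}$, so
$|\Ima F_t|<0.03+\varepsilon(t)$ on $\R$. Thus \eqref{eq:small2} holds,
and Proposition~\ref{prop:radius} yields
\[
\sqrt3\,b(F_t)\leq\sqrt{1+t^2+t^4}+t^2/\sqrt3\leq1+1.1t^2.
\]

\emph{The derivative.}
The disk $|z-p|\leq|t|$ lies in the band $1.2\leq y\leq\pi/2$. In this
band, each of $|\Ima V|$, $|V'|$ and $|V''|$ is at most
\[
\sum_{n\geq1}|a_n|\frac{n^2k^2\cosh(0.371nk)}{\sinh(nk\pi/2)}
<0.17\sum_{n\geq1}|a_n|<0.02.
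\]
So $z\mapsto p-tV(z)$ is a contraction of the disk into itself. Its fixed
point is $p_t$, and the values of $V$ and $V'$ at $p_t$ are within
$0.02|t|$ of those at $p$. By \eqref{eq:Ft},
\[
|E_t'(p_t)|\leq\varepsilon(t)\max_{n\geq1}nke^{-1.2nk}\leq0.02t^2,
\]
while $|F'(p)|>1$ by \eqref{eq:center}. Finally $\sin\theta>0.3$,
$\cot\theta<3.2$, and
$\sin(\theta+\alpha)\geq\sin\theta+\alpha\cos\theta-\alpha^2/2$ for real
$\alpha$. The two factors in \eqref{eq:ratio} are therefore at least
\[
1+t\cot\theta\,\Ima V(p)-0.07t^2
\qquad\text{and}\qquad
1+t\Rea V'(p)-0.04t^2.
\]
The coefficients of $t$ have moduli below $0.064$ and $0.02$, so the
product is at least $1+tq(p)-0.12t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Take $t=7\times10^{-5}\sgn q(p)$. By the equality in \eqref{eq:final},
Lemma~\ref{lem:q} and Proposition~\ref{prop:remainder},
\[
\frac{\B}{\AG}\leq\frac{b(N_{p_t}F_t)}{\AG}
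<\frac{1+5.4\times10^{-9}}{1+12\times10^{-9}}<1-6.5\times10^{-9}.
\]
Since $\AG>0.47$, the theorem follows.
\end{proof}

\end{document}
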